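\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\e{{\varepsilon}}
\def\p{\partial}
\newcommand{\dt}{\partial_{t}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LR}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{On the critical decay for semilinear wave equations in high dimensions without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
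We study the wave equation with a power nonlinearity such as
$$\dt^2u-\Delta u=|u|^p$$
in $n\ge3$ space dimensions, for $1<p<(n+3)/(n-1)$ and small data which decay like $|x|^{-\ka}$.
The Strauss conjecture for slowly decaying data predicts global existence when $p$ exceeds the Strauss exponent $p_0(n)$ and $\ka\ge2/(p-1)$.
In high dimensions, the known results down to this rate assume radial symmetry.
We prove the conjecture in every dimension without symmetry, including the critical rate.
The same estimate gives nonradial self-similar solutions and the small data scattering operator for $p>p_0(n)$.
We also determine the order of the lifespan for $\ka\le(n-1)/2+1/p$.
In particular, when both the power and the decay are critical, $\log T(\e)$ is of order $\e^{-(p-1)}$.
\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{IVP}
\begin{cases}
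\dt^2u-\Delta u=F(u),&(x,t)\in\R^n\times[0,T),\\
u(x,0)=\e u_0(x),&x\in\R^n,\\
\dt u(x,0)=\e u_1(x),&x\in\R^n.
\end{cases}
\end{equation}
Here $\e>0$ is small, and $F\in C^1(\R)$ satisfies $F(0)=0$ and $|F'(u)|\le A|u|^{p-1}$.
The model cases are $|u|^p$ and $\pm|u|^{p-1}u$.
Throughout the paper we assume
\begin{equation}\label{range}
n\ge3,\qquad 1<p<\frac{n+3}{n-1}.
\end{equation}
With $\LR{x}=1+|x|$, the data are taken from the class $Y(\ka)$ of pairs in $C^1(\R^n)\times C(\R^n)$ such that
\[
\|(u_0,u_1)\|_{Y(\ka)}:=\sup_{x\in\R^n}\{\LR{x}^{\ka}|u_0(x)|+\LR{x}^{\ka+1}(|\na u_0(x)|+|u_1(x)|)\}<\I .
\]

Let us first recall what happens for compactly supported data.
Strauss \cite{St81} conjectured that the threshold for global existence is the positive root $p_0(n)$ of $(n-1)p^2-(n+1)p-2=0$.
Global existence for $p>p_0(n)$ is due to John \cite{J79} for $n=3$ and to Georgiev, Lindblad and Sogge \cite{GLS97} in general; see also Tataru \cite{Tat01}.
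Blow-up for $F(u)=|u|^p$ and $p\le p_0(n)$ was proved in \cite{J79,Sc85,Si84,YZ06,Z07}.

Without compact support there is a second threshold,
\[
\ka_0:=\frac{2}{p-1}.
\]
It is the rate of decay preserved by the scaling $u_\si(x,t)=\si^{\ka_0}u(\si x,\si t)$ of the model equations.
For $n=3$ and $p>p_0(3)$, Asakura \cite{As86} proved global existence when $\ka>\ka_0$ and blow-up when $\ka<\ka_0$.
Kubota \cite{Ku93} and Tsutaya \cite{Ts94} showed that $\ka=\ka_0$ belongs to the existence side.
The Strauss conjecture for slowly decaying data is the statement that the same holds in all dimensions.
Its blow-up part goes back to Takamura \cite{Ta95}.
Its existence part was studied by Kubo \cite{K96} and by Kubo and Kubota \cite{KK95,KK98} for radial solutions.

Much less is known without symmetry.
Pointwise estimates of John's type fail for $n\ge4$, and the estimates of \cite{GLS97,Tat01} require the source to be supported in a forward light cone.
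D'Ancona, Georgiev and Kubo \cite{DGK01} removed this restriction for data in weighted Sobolev spaces, which do not admit the critical decay.
The work closest to ours is that of Kato, Nakamura and Ozawa \cite{KNO07}.
They used angular regularity to treat nonradial homogeneous data of critical decay for $n\le5$.
To our knowledge, for $n\ge6$ the critical decay has not been reached for all $p>p_0(n)$ in \eqref{range} without symmetry.

The same obstacle appears in two related problems, in which the solution cannot be confined to a forward cone.
The first is the existence of self-similar solutions for $p>p_0(n)$.
It is known for $n\le5$ \cite{Hi02,KNO07,Pe00} and in the radial case \cite{KO03,KO04}.
The second is the existence of the scattering operator, which was the subject of \cite{St81}.
Down to $p_0(n)$, we know of it only in low dimensions (see \cite{Pe88} for $n=3$ and \cite{Hi98} for $n=4$) and in the radial case \cite{KK95,KK98}.
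Our aim is to solve all three problems in the range \eqref{range}, and to estimate the lifespan when the decay is too slow.

We use the following notions.

\begin{definition}[Solution, Lifespan]
A solution of \eqref{IVP} on $[0,T)$ is a function $u\in L^{p+1}_{\rm loc}(\R^n\times[0,T))$ which satisfies the integral equation \eqref{IE}, or equivalently satisfies \eqref{IVP} in the weak sense.
The lifespan $T(\e)$ is the supremum of all $T$ for which a solution exists.
\end{definition}

Solutions are unique by Lemma \ref{lem_uni}.
The first three theorems concern $p>p_0(n)$.
In them, $X$ is the weighted space defined in Section 2, with $\ka=\ka_0$.

\begin{thm}[Global existence for critically decaying data]\label{thm_ge}
Let $p>p_0(n)$ and $(u_0,u_1)\in Y(\ka_0)$.
Then there exist $\e_0,C>0$ such that $T(\e)=\I$ and $\|u\|_X\le C\e$ for $0<\e\le\e_0$.
\end{thm}

\begin{thm}[Self-similar solutions]\label{thm_ss}
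Let $p>p_0(n)$, and let $F(u)$ be $\pm|u|^p$ or $\pm|u|^{p-1}u$.
Let $u_0\in C^1(\R^n\setminus\{0\})$ and $u_1\in C(\R^n\setminus\{0\})$ be homogeneous of degrees $-\ka_0$ and $-\ka_0-1$.
Then, for small $\e>0$, the equation \eqref{IE} has a solution $u\in L^p_{\rm loc}(\R^n\times[0,\I))$ such that $u_\si=u$ for all $\si>0$.
\end{thm}

A free wave is a solution of $\dt^2w-\Delta w=0$ on $\R^{n+1}$.
We write $\|w(t)\|_{(\si)}=\|w(t)\|_{\dot H^\si}+\|\dt w(t)\|_{\dot H^{\si-1}}$.

\begin{thm}[Scattering operator]\label{thm_sc}
Let $p>p_0(n)$.
There exist $\e_0,C>0$ with the following property.
For every free wave $u^-$ with $\|u^-\|_X\le\e_0$, the equation $\dt^2u-\Delta u=F(u)$ has a unique weak solution on $\R^{n+1}$ such that
\[
\|u\|_X\le2\e_0,\qquad \lim_{t\to-\I}\|u(t)-u^-(t)\|_{(1/2)}=0 .
\]
Moreover, there is a unique free wave $u^+$ such that
\[
\|u^+-u^-\|_X\le C\|u^-\|_X^p,\qquad \lim_{t\to+\I}\|u(t)-u^+(t)\|_{(1/2)}=0 .
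\]
If also $\na u^-\in X$, then both limits hold in the energy norm $\|\cdot\|_{(1)}$.
\end{thm}

\begin{rem}
Every free wave with data in $Y(\ka_0)$ belongs to $X$, by Lemma \ref{lem_free}.
\end{rem}

The lifespan depends on one more rate,
\[
\ka_1:=\frac{n-1}{2}+\frac1p .
\]
Note that $\ka_1-\ka_0$ has the same sign as $p-p_0(n)$.
For $C>0$ we put
\begin{equation}\label{Theta}
\Theta_C(\e):=
\begin{cases}
C\e^{-1/(\ka_0-\ka)},&0<\ka<\min\{\ka_0,\ka_1\},\\
C(\e|\log\e|^{1/p})^{-1/(\ka_0-\ka)},&\ka=\ka_1<\ka_0,\\
\exp(C\e^{-(p-1)}),&\ka=\ka_1=\ka_0.
\end{cases}
\end{equation}

\begin{thm}[Lower bound of the lifespan]\label{thm_lb}
Let $\ka$ be as in \eqref{Theta} and $(u_0,u_1)\in Y(\ka)$.
Then there exist $\e_0,c>0$ such that $T(\e)\ge\Theta_c(\e)$ for $0<\e\le\e_0$.
\end{thm}

\begin{thm}[Upper bound of the lifespan]\label{thm_ub}
Let $F(u)=|u|^p$, let $\ka$ be as in \eqref{Theta}, and let $(u_0,u_1)\in Y(\ka)$ satisfy
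\[
u_0\equiv0,\qquad u_1(x)\ge B\LR{x}^{-\ka-1}
\]
with some $B>0$.
Then there exist $\e_0,C>0$ such that $T(\e)\le\Theta_C(\e)$ for $0<\e\le\e_0$.
\end{thm}

\begin{rem}
For lifespan estimates of this kind in low dimensions, see \cite{KO05,Ts94}.
The upper bound in the first case of \eqref{Theta} is essentially known \cite{Ta95}, and is included for completeness.
We do not treat $p\ge(n+3)/(n-1)$, where critically decaying data have been studied in Besov spaces; see \cite{Pl00}.
\end{rem}

Let us explain the proofs.
Our starting point is an idea of Tanaka and Wakasa \cite{TW20} for the wave equation with a cubic convolution in three dimensions.
At the critical decay, scaling fixes the sum $a+b$ in a weight $\LR{t+|x|}^a\LR{t-|x|}^b$, but not its splitting.
They move a small power from the first factor to the second, and this removes a logarithm from their nonlinear estimate.

To use this idea for $n\ge4$, we replace the supremum by the $L^s$ mean over the blocks $|t|+|x|\sim V$, $||t|-|x||\sim U$.
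Proposition \ref{prop_block} shows that John's estimate survives for such means, with two losses in the Cauchy problem.
Suppose that the source lies in the block $(V',U')$.
The first loss is $(U'/U)^{1/s}$, and it occurs when $U'>U$.
The splitting $a=(n-1)/2$ suggested by free waves cannot always absorb it, so we give up decay in $|t|+|x|$ until $b>1/s$.
The second loss comes from angular concentration.
After it has been paid, a factor $(U/V')^\theta$ is left.
For the usual exponent $s=p+1$ we have $\theta=0$ in the doubly critical case, and the sums over $V'$ and $U'$ each produce a logarithm.
Taking $s>p+1$ exchanges a further power between the two weights.
Then $\theta>0$, and only the logarithm which causes the blow-up remains.

As in \cite{GLS97}, the linear estimate is obtained by interpolating a kernel bound with an $L^2$ bound for sources on a light cone.
To avoid any condition on the support, we flatten the cone by a conformal map.
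This map is the pseudo-conformal transformation of the Schr\"odinger equation written in null coordinates, and it is familiar in conformal field theory \cite{HM08}.

For the upper bound we use the test function method \cite{MP01} with a self-similar free wave, following Zhou \cite{Z07}, Zhou and Han \cite{ZH14}, and Ikeda, Sobajima and Wakasa \cite{ISW19}.
Here the test function has to be continued outside the light cone, where it may change sign.
We control that region by the existence theory.

Section 2 contains the notation and the basic lemmas.
Theorems \ref{thm_ge}--\ref{thm_lb} are proved in Section 3, and Theorem \ref{thm_ub} in Section 4.

\section{Notation, preliminaries and basic lemmas}

\subsection{Notation and preliminaries}

We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$.
A prime on a Lebesgue exponent denotes the conjugate exponent.
The letters $U,V,U',V',Z,H,\la$ denote integer powers of $2$.
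We put $m:=(n-1)/2\ge1$, so that the condition on $p$ in \eqref{range} means $\ka_0>m$.
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\I)$.
Then $\varphi(\zeta):=\chi(|\zeta|/2)-\chi(|\zeta|)$ satisfies $\sum_\la\varphi(\zeta/\la)=1$ for $\zeta\ne0$.

Let $E$ be the forward fundamental solution of the wave operator, and put $L(G):=E*G$.
Off the cone $|t|=|x|$, the distribution $E$ is smooth and
\begin{equation}\label{tail}
|E|\lesssim\big|t^2-|x|^2\big|^{-m},\qquad |\dt E|\lesssim|t|\,\big|t^2-|x|^2\big|^{-m-1}.
\end{equation}
Functions on subsets of $\R^{n+1}$ are extended by zero.
If $u^0$ is the free wave with data $(u_0,u_1)$, then \eqref{IVP} reads
\begin{equation}\label{IE}
u=\e u^0+L(F(u))\qquad(t\ge0).
\end{equation}

Let $h\in\{0,1\}$ and $\tau_\pm:=h+\big||t|\pm|x|\big|$.
The linear estimates hold for both values of $h$.
We apply them with $h=1$, except in the proof of Theorem \ref{thm_ss}.
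For $h\le U\le V$ we set
\begin{gather*}
\Omega_{V,U}:=\{(x,t)\in\R^{n+1}:V\le\tau_+<2V,\ U\le\tau_-<2U\},\\
[u]_{s;V,U}:=(V^nU)^{-1/s}\|u\|_{L^s(\Omega_{V,U})}.
\end{gather*}
These blocks cover $\R^{n+1}$ up to a null set, and $|\Omega_{V,U}|\lesssim V^nU$.

Let $0<\ka\le\min\{\ka_0,\ka_1\}$.
In particular $\ka<2m$.
We define
\[
b:=\max\Big\{\ka-m,\frac1{p+1}\Big\},\qquad a:=\ka-b,\qquad d:=(p-1)(\ka_0-\ka)\ge0 .
\]
For $p+1<s<2(n+1)/(n-1)$ we put
\[
r:=\frac sp,\qquad \de:=\frac1r-\frac1s,\qquad \theta:=1-(p-1)b-m\de .
\]
Then $s'<r<s$.
We fix $s$ so close to $p+1$ that Lemma \ref{lem_exp} below applies.
Solutions and sources are measured by
\[
N_U(u):=\sup_{V\ge U}V^aU^b[u]_{s;V,U},\qquad M_U(G):=\sup_{V\ge U}V^{pa}U^{pb}[G]_{r;V,U}.
\]
The Banach spaces $X$ and $X_*$ are given by the norms
\[
\|u\|_X:=\sup_UN_U(u),\qquad \|u\|_{X_*}:=\Big(\sum_UN_U(u)^p\Big)^{1/p}.
\]
By H\"older's inequality,
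\begin{equation}\label{holder}
M_U(F(u)-F(v))\lesssim(N_U(u)+N_U(v))^{p-1}N_U(u-v).
\end{equation}
Finally, $\C_R:=\{(x,t):t\ge0,\ t+|x|<R\}$.

\subsection{Basic lemmas}

\begin{lem}[Exponents]\label{lem_exp}
We have $a\le m$, $1/s<b\le1/p$ and $\theta>0$, and $b=1/p$ only if $\ka=\ka_1$.
If $\ka=\ka_0$ and $s$ is close enough to $p+1$, then
\begin{equation}\label{past}
a\ge m+1/r'-m\de .
\end{equation}
\end{lem}

\begin{proof}
The assertions on $a$ and $b$ in the first sentence follow from their definition.
We claim that
\begin{equation}\label{theta0}
b+\frac m{p+1}\le\frac1{p-1}.
\end{equation}
For $b=1/(p+1)$ this follows from \eqref{range}, which is equivalent to $(m+1)/(p+1)<1/(p-1)$.
For $b=\ka-m$ it is the inequality $\ka\le(\ka_0+p\ka_1)/(p+1)$.
Since $\de=(p-1)/s$ and $s>p+1$, \eqref{theta0} gives $\theta>0$.
If $\ka=\ka_0$, then \eqref{theta0} also gives
\[
a\ge\frac1{p-1}+\frac m{p+1}>\frac n{p+1}.
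\]
The last number is the value of the right side of \eqref{past} at $s=p+1$.
\end{proof}

Next we write $x=(x_1,y)$ with $y\in\R^{n-1}$, and put $\ell=t-x_1$, $\bar\ell=t+x_1$.
We shall use the Gaussian integral
\begin{equation}\label{gauss}
\int_{\R^{n-1}}e^{-iy\cdot\xi-i\zeta|y|^2/\al}dy=c\,|\al/\zeta|^me^{i\al|\xi|^2/(4\zeta)},
\end{equation}
in which $c\ne0$ depends only on $n$ and on the sign of $\al\zeta$.

\begin{lem}[Representation of $L$]\label{lem_rep}
There is a Schwartz function $\psi$ on $\R$, with $\hat\psi$ supported in $1/2\le|\zeta|\le2$, such that the kernels
\[
k_\la(\al,\be,y):=|\al|^{-m}\la^m\psi\big(\la(\be-|y|^2/\al)\big)
\]
satisfy, for every $G\in C_0^\I(\R^{n+1})$ and at every point,
\[
L(G)=\sum_\la\int_{-\I}^{\ell}\Big(\iint k_\la(\ell-\ell',\bar\ell-\bar\ell',y-y')G(\ell',\bar\ell',y')\,d\bar\ell'dy'\Big)d\ell' .
\]
The expression in parentheses is bounded in $\ell'$ for each $\la$.
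\end{lem}

\begin{proof}
The function $w=L(G)$ has bounded derivatives, tends to zero uniformly as $|t|\to\I$, and vanishes for large negative $\ell$.
Let $w_\la$ be obtained from $w$ by the Fourier multiplier $\varphi(\zeta/\la)$ in the variable $\bar\ell$.
Then $w=\sum_\la w_\la$ pointwise.
Since $\dt^2-\Delta=4\p_\ell\p_{\bar\ell}-\Delta_y$, the Fourier transform of $w_\la$ in $(\bar\ell,y)$ is
\[
\frac{\varphi(\zeta/\la)}{4i\zeta}\int_{-\I}^\ell e^{i(\ell-\ell')|\xi|^2/(4\zeta)}\hat G(\ell',\zeta,\xi)\,d\ell' .
\]
We invert it by means of \eqref{gauss}.
This gives the lemma with $\hat\psi(\zeta)=c_\pm|\zeta|^{m-1}\varphi(\zeta)$ for $\pm\zeta>0$.
\end{proof}

\begin{lem}\label{lem_model}
Let $2<s<2(n+1)/(n-1)$, $s'\le r<s$ and $\de=1/r-1/s$.
For $f$ on $\R\times\R^{n-1}$, put
\[
K_\la^{Z,H}f(\be,y):={\bf 1}_{\{H\le|\be|<2H\}}\iint_{Z\le|\al|<2Z}k_\la(\al,\be,y-y')f(\al,y')\,d\al\,dy'.
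\]
Then
\[
\sum_\la\|K_\la^{Z,H}\|_{L^r\to L^s}\lesssim Z^{1/r'-m\de}H^{1/s-m\de}.
\]
\end{lem}

\begin{proof}
Dividing $\al,\be,y$ by $Z,H,(ZH)^{1/2}$ and multiplying $\la$ by $H$, we reduce the claim to $Z=H=1$.
Write $K_\la=K_\la^{1,1}$.

If $\la\le1$, then $|k_\la|\lesssim\la^m(1+\la|y|^2)^{-n}$.
Young's inequality gives $\|K_\la\|_{L^r\to L^s}\lesssim\la^{m\de}$, which is summable.

Let $\la>1$.
Then $|k_\la|\lesssim\la^m(1+|y|^2)^{-n}$, so $K_\la$ maps both $L^1$ and $L^\I$ into $L^\I$ with norm $O(\la^m)$.
We show that
\begin{equation}\label{L2}
\|K_\la\|_{L^2\to L^2}\lesssim\la^{-1}.
\end{equation}
We may fix the sign of $\al$.
By \eqref{gauss} and Plancherel's theorem in $y$, it suffices to bound, uniformly in $\xi$, the operator on functions of $\al$ with kernel
\[
\int e^{i\zeta\be+i\al|\xi|^2/(4\zeta)}\phi(\zeta/\la)\frac{d\zeta}{\zeta},\qquad 1\le|\al|,|\be|<2 .
\]
Here $\phi$ is smooth and supported in $1/2\le|\zeta|\le2$.
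If $|\xi|\le\la/2$, the derivative of the phase has modulus at least $1/2$.
One integration by parts then shows that the kernel is $O(\la^{-1})$.
If $|\xi|>\la/2$, we apply the operator to $g(\al)$ and use Plancherel's theorem in $\be$.
The square of the $L^2$ norm of the result is at most a constant times
\[
\int\Big|\hat g\Big(-\frac{|\xi|^2}{4\zeta}\Big)\Big|^2\frac{d\zeta}{\zeta^2}=\frac4{|\xi|^2}\|\hat g\|_{L^2}^2\lesssim\la^{-2}\|g\|_{L^2}^2 .
\]
This proves \eqref{L2}.
Interpolation, in which \eqref{L2} has the weight $2/s$, gives $\|K_\la\|_{L^r\to L^s}\lesssim\la^{m-(n+1)/s}$.
The exponent is negative, and the lemma follows.
\end{proof}

\section{Global existence for $p>p_0(n)$ and lower bound of the lifespan}

We begin with the linear part of \eqref{IE}.

\begin{lem}[Estimate for free waves]\label{lem_free}
On the whole of $\R^{n+1}$ we have
\[
\|u^0\|_X\lesssim\sup_{x\ne0}\{(h+|x|)^\ka|u_0|+(h+|x|)^{\ka+1}(|\na u_0|+|u_1|)\}.
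\]
\end{lem}

\begin{proof}
Assume that the right side equals $1$.
For dyadic $R\ge h$, let $u^R$ be the free wave with data $\varphi((h+|x|)/R)(u_0,u_1)$.
Then $u^0=\sum_Ru^R$, and $u^R$ vanishes on $\Omega_{V,U}$ unless $R\le4V$.
If $8R\le U$, then \eqref{tail} gives
\begin{equation}\label{free1}
|u^R|\lesssim R^{2m-\ka}(UV)^{-m}\quad\mbox{on }\Omega_{V,U}.
\end{equation}

Now let $U<8R$, and put $w(x,t)=R^\ka u^R(Rx,Rt)$.
The data of $w$ are supported in $|x|\le2$ and bounded in $H^1\times L^2$.
Since $n\ge3$, the data of the free waves $w$, $\p_jw$ and $(x_i\p_j-x_j\p_i)w$ are bounded in $L^2\times\dot H^{-1}$.
Hence these waves are bounded in $L^2(\R^n)$, uniformly in $t$.
We apply Sobolev's inequality on $\R^n$ if $|t|\le32$, and on the cylinder $[|t|-16,|t|+16]\times S^{n-1}$ otherwise.
As $2<s<2n/(n-2)$, we obtain
\[
\|w(t)\|_{L^s(||x|-|t||\le16)}\lesssim\LR{t}^{-m+2m/s}.
\]
On $\Omega_{V,U}$ we have $R+|t|\sim V$.
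Scaling back and integrating in $t$, we get
\begin{equation}\label{free2}
[u^R]_{s;V,U}\lesssim R^{m-\ka}V^{-m}(R/U)^{1/s}.
\end{equation}
Since $\ka<2m$, it follows from \eqref{free1} and \eqref{free2} that
\[
V^aU^b\sum_R[u^R]_{s;V,U}\lesssim\Big(\frac UV\Big)^{m-a}+\sum_{U/8<R\le4V}\Big(\frac RV\Big)^{m-a}\Big(\frac UR\Big)^{b-1/s}.
\]
The right side is bounded, by Lemma \ref{lem_exp}.
\end{proof}

\subsection{Estimates for the Duhamel term}

The next proposition replaces the pointwise estimates available in three dimensions.

\begin{prop}\label{prop_block}
Let $2<s<2(n+1)/(n-1)$, $s'\le r<s$ and $\de=1/r-1/s$.
Let $G\in L^r$ vanish outside $\Omega_{V',U'}$.
With $V_0=\min\{V,V'\}$ and $U_1=\max\{U,U'\}$, we have
\begin{equation}\label{block1}
[L(G)]_{s;V,U}\lesssim\frac{(V')^{m+1}U'}{V^m}\Big(\frac{V_0}{U_1}\Big)^{m\de}\Big(\frac{U_1}U\Big)^{1/s}\Big(\frac{V'}{V_0}\Big)^{1/r'}[G]_{r;V',U'}.
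\end{equation}
If $8V'\le U$, then we also have
\begin{equation}\label{block2}
[L(G)]_{s;V,U}\lesssim\frac{(V')^{m+1}U'}{V^m}\Big(\frac{V'}U\Big)^{m}[G]_{r;V',U'}.
\end{equation}
\end{prop}

\begin{proof}
If $8V'\le U$, then \eqref{tail} shows that the kernel of $L$ is $O((UV)^{-m})$ on $\Omega_{V,U}\times\Omega_{V',U'}$.
This gives \eqref{block2}.
We prove \eqref{block1} in three steps.

\medskip\noindent
{\bf Step 1.} Choice of coordinates.
If $h=0$, then $|t|+|x|\sim V$ on $\Omega_{V,U}$, and likewise on the other block.
If $h=1$, we obtain this by moving the origin to $(0,t_0)$.
Indeed, we can choose $t_0\in\{0,10^2,10^4\}$ so that $1+t_0$ lies in neither $[V/2,4V]$ nor $[V'/2,4V']$.
The relation $h+||t|-|x||\sim U$ is not affected.

Two hyperplanes cannot cover the light cone.
By compactness, we can therefore divide $\R^{n+1}$ into a fixed finite number of narrow cones with the following property.
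For any two of them there is a unit vector $e\in\R^n$ such that $|t-x\cdot e|\sim|t|+|x|$ on both.
It suffices to consider the parts $\Omega$ and $\Omega'$ of the two blocks in such a pair of cones.
By rotation and density, we may assume that $x\cdot e=x_1$ and that $G$ is smooth and supported in $\Omega'$.

We introduce the coordinates
\[
z=-\frac1\ell,\qquad \eta=\bar\ell-\frac{|y|^2}\ell=\frac{t^2-|x|^2}{\ell},\qquad \om=\frac y\ell .
\]
Then $dxdt=\frac12|\ell|^{n+1}dzd\eta d\om$, and on $\Omega\times\Omega'$ we have
\begin{equation}\label{size}
|z|\sim1/V,\qquad |z'|\sim1/V',\qquad h+|\eta|\sim U,\qquad h+|\eta'|\sim U'.
\end{equation}
A direct computation gives $\ell-\ell'=\ell\ell'(z-z')$ and
\[
\bar\ell-\bar\ell'-\frac{|y-y'|^2}{\ell-\ell'}=\eta-\eta'-\frac{|\om-\om'|^2}{z-z'} .
\]
Hence
\[
k_\la(\ell-\ell',\bar\ell-\bar\ell',y-y')=|\ell\ell'|^{-m}k_\la(z-z',\eta-\eta',\om-\om').
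\]
Let $\mathcal K_\la^{Z,H}$ be the operator, with respect to $dz'd\eta'd\om'$, whose kernel is $k_\la(z-z',\eta-\eta',\om-\om')$ restricted to $\Omega\times\Omega'$ and to
\[
\ell'<\ell,\qquad Z\le|z-z'|<2Z,\qquad H\le|\eta-\eta'|<2H .
\]
By Lemma \ref{lem_rep},
\begin{equation}\label{major}
|L(G)|\lesssim V^{-m}\sum_{\la,Z,H}|\mathcal K_\la^{Z,H}g|\quad\mbox{on }\Omega,\qquad g:=|\ell'|^{m+2}G .
\end{equation}

\noindent
{\bf Step 2.} Estimate for fixed $Z$ and $H$.
From now on, Lebesgue norms refer to $dzd\eta d\om$.
We freeze $z$ in the output and $\eta'$ in the input.
The condition $\ell'<\ell$ then restricts only $z'$.
So, up to cutoffs on the input and the output, the operator from $(z',\om')$ to $(\eta,\om)$ is $K_\la^{Z,H}$, with $\al=z-z'$ and $\be=\eta-\eta'$.
Suppose that $z$ is confined to a set $I$ and $\eta'$ to a set $I'$.
Minkowski's and H\"older's inequalities in $\eta'$ then bound the norm of $\mathcal K_\la^{Z,H}$ by
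\[
|I|^{1/s}|I'|^{1/r'}\|K_\la^{Z,H}\|_{L^r\to L^s}.
\]
By \eqref{size} we can take $|I|\lesssim1/V$ and $|I'|\lesssim U'$.

We can also take $|I|\lesssim Z$ and $|I'|\lesssim H$.
To see this, cut the $(z',\eta')$-plane into rectangles of size $Z\times H$.
The image of each piece of $g$ is supported over a fixed dilate of its rectangle.
These dilates have bounded overlap, and $r<s$, so it is enough to treat one piece.
Lemma \ref{lem_model} now gives
\begin{equation}\label{ZH}
\sum_\la\|\mathcal K_\la^{Z,H}\|_{L^r\to L^s}\lesssim Z^{1/r'-m\de}\min\{Z,1/V\}^{1/s}\,H^{1/s-m\de}\min\{H,U'\}^{1/r'}.
\end{equation}

\noindent
{\bf Step 3.} Summation.
By \eqref{size}, only $Z\lesssim1/V_0$ occurs, and $Z\sim1/V_0$ unless $V\sim V'$.
Similarly, only $H\lesssim U_1$ occurs, and $H\sim U_1$ unless $U\lesssim U'$.
Since $\de\le1-2/s<1/(m+1)$, we have
\[
1/r'+1/s-m\de=1-(m+1)\de>0 .
\]
Thus the sums over small $Z$ and $H$ are geometric, and the sum of \eqref{ZH} over $Z$ and $H$ is at most a constant times
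\[
V_0^{m\de-1/r'}V^{-1/s}\,U_1^{1/s-m\de}(U')^{1/r'} .
\]
Finally, \eqref{major} and the formula for $dxdt$ give
\begin{align*}
[{\bf 1}_\Omega L(G)]_{s;V,U}&\lesssim V^{-m+1/s}U^{-1/s}\sum_{\la,Z,H}\|\mathcal K_\la^{Z,H}g\|_{L^s},\\
\|g\|_{L^r}&\lesssim(V')^{m+1+1/r'}(U')^{1/r}[G]_{r;V',U'} .
\end{align*}
The last three estimates together yield \eqref{block1}.
\end{proof}

We now return to the exponents fixed in Section 2.
For a general source, $L(G)$ means the sum of the contributions of the blocks.
The proof below shows that this sum converges absolutely in each $L^s(\Omega_{V,U})$.

\begin{prop}\label{prop_duhamel}
{\rm (a)} If $\ka=\ka_0<\ka_1$, then for every $G$ on $\R^{n+1}$,
\[
\|L(G)\|_X\lesssim\sup_{U'}M_{U'}(G).
\]
{\rm (b)} There exist $\mu,\nu\ge0$, with $\mu>0$ if $\ka<\ka_1$ and $\nu>0$ if $\ka<\ka_0$, such that for $R\ge2$ and $G$ vanishing outside $\C_R$,
\[
N_U({\bf 1}_{\C_R}L(G))\lesssim R^d\Big(\frac UR\Big)^\nu\sum_{U'}\min\Big\{\frac U{U'},\frac{U'}U\Big\}^\mu M_{U'}(G).
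\]
\end{prop}

\begin{proof}
We insert $[G]_{r;V',U'}\le(V')^{-pa}(U')^{-pb}M_{U'}(G)$ into Proposition \ref{prop_block}, and use
\[
1-pb-m\de=\theta-b,\qquad 1-pa+m\de=d-\theta-a .
\]
The contribution of $\Omega_{V',U'}$ to $V^aU^b[L(G)]_{s;V,U}$ is then at most a constant times $J_+J_-(V')^dM_{U'}(G)$.
Here $J_+=(V'/V)^{m-a}$ if $V'\le V$, $J_+=(V'/V)^{m-a+1/r'-m\de}$ if $V'>V$, and
\[
J_-=
\begin{cases}
(U/V')^\theta(U'/U)^{1-pb},&U'\le U<8V',\\
(U'/V')^\theta(U/U')^{b-1/s},&U<U',\\
(V'/U)^{m-b}(U'/V')^{1-pb},&8V'\le U.
\end{cases}
\]
The first two lines come from \eqref{block1}, and the third from \eqref{block2}.

In (a) we have $J_+\le1$ by Lemma \ref{lem_exp}.
In (b), finite speed of propagation shows that only $V'\le V\lesssim R$ occurs, so again $J_+\le1$.
Put
\[
\nu=\min\Big\{d,\frac\theta2,\frac{b-1/s}2\Big\},\qquad \mu=\min\Big\{1-pb,\frac{m-b}2,\frac{b-1/s}2\Big\}.
\]
We claim that
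\begin{equation}\label{sumV}
\sum_{V'\ge U'}(V')^\nu J_-\lesssim U^\nu\min\{U/U',U'/U\}^\mu .
\end{equation}
Since $\nu<\theta$, the first line of $J_-$ contributes $O(U^\nu(U'/U)^{1-pb})$, and the second contributes $O(U^\nu(U/U')^{b-1/s-\nu})$.
In the third line $J_-\le(V'/U)^{m-b-\mu}(U'/U)^\mu$, which can be summed over $V'\le U$ because $b<1\le m$.
This proves \eqref{sumV}.

Part (b) follows from \eqref{sumV} and $(V')^d\lesssim R^{d-\nu}(V')^\nu$.
Part (a) follows as well, since there $d=\nu=0$ and $\mu>0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm_ge}--\ref{thm_lb}}

\begin{lem}[Uniqueness]\label{lem_uni}
Let $\Gamma=\{0\le t<T,\ t+|x-x_0|<R\}$.
If $u,v\in L^{p+1}(\Gamma)$ solve \eqref{IE} in $\Gamma$, with data which agree on $|x-x_0|<R$, then $u=v$ in $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $u=v$ for $t<t_1$, and let $\|\cdot\|$ be the $L^{p+1}$ norm over $\Gamma\cap\{t_1\le t<t_2\}$.
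The set $\Gamma$ meets finitely many blocks.
So Proposition \ref{prop_block} with $s=r'=p+1$ gives
\[
\|u-v\|\le C_\Gamma(\|u\|+\|v\|)^{p-1}\|u-v\| .
\]
Hence $u=v$ for $t<t_2$ if $t_2-t_1$ is small, uniformly in $t_1$.
We start from $t_1=0$ and repeat this finitely many times.
\end{proof}

\begin{prop}[Existence in a cone]\label{prop_cone}
For $R\ge2$ put
\[
\Lambda(R):=
\begin{cases}
R^{\ka_0-\ka},&\ka<\ka_1,\ \ka\le\ka_0,\\
R^{\ka_0-\ka}(\log R)^{1/p},&\ka=\ka_1<\ka_0,\\
(\log R)^{1/(p-1)},&\ka=\ka_1=\ka_0.
\end{cases}
\]
Let $\tilde\e:=\e\|(u_0,u_1)\|_{Y(\ka)}$.
There is $c_0>0$, independent of $R$ and of the data, such that \eqref{IE} has a solution $u\in L^s(\C_R)$ in $\C_R$ whenever $\tilde\e\Lambda(R)\le c_0$.
If $\ka<\ka_1$, then $\|u\|_X\lesssim\tilde\e$.
\end{prop}

\begin{proof}
We look for a fixed point of $\Phi(u):={\bf 1}_{\C_R}(\e u^0+L(F(u)))$ among functions which vanish outside $\C_R$.

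If $\ka<\ka_1$, then $\mu>0$.
Lemma \ref{lem_free}, \eqref{holder} and Proposition \ref{prop_duhamel}(b) give $\|\Phi(0)\|_X\lesssim\tilde\e$ and
\[
\|\Phi(u)-\Phi(v)\|_X\lesssim R^d(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X .
\]

If $\ka=\ka_1$, we work in $X_*$.
Only the $O(\log R)$ values $1\le U\lesssim R$ occur, so $\|\Phi(0)\|_{X_*}\lesssim\tilde\e(\log R)^{1/p}$.
By \eqref{holder}, Proposition \ref{prop_duhamel}(b) and H\"older's inequality in $U'$,
\[
\|\Phi(u)-\Phi(v)\|_{X_*}\lesssim R^d\Big(\sum_{1\le U\lesssim R}(U/R)^{\nu p}\Big)^{1/p}(\|u\|_{X_*}+\|v\|_{X_*})^{p-1}\|u-v\|_{X_*}.
\]
The sum is $O(1)$ if $\ka<\ka_0$, and $O(\log R)$ if $\ka=\ka_0$.

In each case, consider the ball about $0$ whose radius is twice the norm of $\Phi(0)$.
On this ball the Lipschitz constant of $\Phi$ is $O((\tilde\e\Lambda(R))^{p-1})$.
For small $c_0$, therefore, $\Phi$ is a contraction of the ball.
\end{proof}

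\begin{proof}[Proof of Theorem \ref{thm_ge}]
Here $\ka=\ka_0<\ka_1$, so $\Lambda(R)=1$.
For small $\e$, Proposition \ref{prop_cone} gives a solution in every $\C_R$, with $\|u\|_X\le C\e$ uniformly in $R$.
By Lemma \ref{lem_uni}, these solutions are restrictions of one global solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ss}]
We take $h=0$ and $\ka=\ka_0$.
For $u\in X$,
\[
\iint_{\Omega_{V,U}}|u|^pdxdt\lesssim V^{n+1-p\ka_0}(U/V)^{1-pb}\|u\|_X^p .
\]
Since $pb<1$ and $p\ka_0=\ka_0+2<n+1$, it follows that $X\subset L^p_{\rm loc}(\R^{n+1})$.
The proofs of Lemma \ref{lem_free} and Proposition \ref{prop_duhamel} bound the sums of the absolute values of the pieces in $X$.
So the series for $u^0$ and $L(F(u))$ converge in $L^p_{\rm loc}$.
When $u$ vanishes for $t<0$, they therefore represent the usual distributions.

By Lemma \ref{lem_free}, \eqref{holder} and Proposition \ref{prop_duhamel}(a), there is $c_1>0$ such that, for small $\e$, \eqref{IE} has exactly one solution with $\|u\|_X\le c_1$.
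This solution satisfies $\|u\|_X\lesssim\e$.
For any $\si>0$, the function $u_\si$ solves the same equation with the same data.
The norm is invariant under dyadic scalings, so $\|u_\si\|_X\lesssim\|u\|_X$ uniformly in $\si$.
Hence $u_\si=u$ if $\e$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sc}]
By \eqref{holder} and Proposition \ref{prop_duhamel}(a), the equation
\begin{equation}\label{YF}
u=u^-+L(F(u))\quad\mbox{on }\R^{n+1}
\end{equation}
has a unique solution with $\|u\|_X\le2\e_0$ if $\e_0$ is small.
It satisfies $\|u\|_X\le2\|u^-\|_X$.
Let $L^*$ be the time reversal of $L$, which obeys the same estimate.
Then $u^+:=u-L^*(F(u))$ is a free wave, and $\|u^+-u^-\|_X\lesssim\|u^-\|_X^p$.

Put $\rho=2(n+1)/(n+3)$.
We claim that $X\subset L^{p\rho}(\R^{n+1})$.
By \eqref{range} we have $p\rho<p+1<s$, and so
\[
\|u\|_{L^{p\rho}}^{p\rho}\lesssim\|u\|_X^{p\rho}\sum_{1\le U\le V}V^{n-p\rho a}U^{1-p\rho b}.
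\]
This sum converges if $p\rho\ka_0>n+1$ and $p\rho a>n$.
The first condition is the same as $\ka_0>m$.
If $b=1/(p+1)$, it implies the second, since $p\rho b<1$.
Otherwise $a=m$, and $p>p_0(n)$ gives
\[
pm>m+1+\frac1p>m+1+\frac{n-1}{2(n+1)}=\frac n\rho .
\]
This proves the claim, and hence $F(u)\in L^\rho(\R^{n+1})$.

We now use Strichartz's inequality \cite{Str77},
\[
\|L(G)\|_{L^{\rho'}}+\sup_t\|L(G)(t)\|_{(1/2)}\lesssim\|G\|_{L^\rho}.
\]
It shows that $\|u(t)-u^-(t)\|_{(1/2)}\lesssim\|F(u)\|_{L^\rho(\R^n\times(-\I,t))}$, which tends to $0$ as $t\to-\I$.
The limit at $+\I$ follows in the same way.
A free wave whose norm $\|\cdot\|_{(1/2)}$ tends to zero vanishes, because this norm is comparable to a conserved one.
Thus $u^+$ is unique, and any solution with the stated properties satisfies \eqref{YF}.

Finally, let $\na u^-\in X$.
Translations by $x_0\in\R^n$ with $|x_0|\le1$ are uniformly bounded on $X$.
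Taking differences in \eqref{YF}, we get for small $\e_0$
\[
\|u(\cdot+x_0,\cdot)-u\|_X\le2\|u^-(\cdot+x_0,\cdot)-u^-\|_X\lesssim|x_0|\,\|\na u^-\|_X .
\]
Hence $\na u\in L^{p\rho}$ and $\na F(u)\in L^\rho$.
Both limits then hold in $\|\cdot\|_{(3/2)}$, and by interpolation in $\|\cdot\|_{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lb}]
Let $T=\Theta_c(\e)$.
By taking $c$ and then $\e_0$ small, we can make $T\ge1$ and $\e\Lambda(9T)$ as small as we wish.
Proposition \ref{prop_cone} then gives a solution in $\C_{9T}$.

Let $|x_0|\ge8T$.
For $|x|\le4T$ we have $|x_0+x|\ge|x|$.
So the data $\chi(|x|/(4T))(u_0,u_1)(x_0+x)$ are bounded in $Y(\ka)$, uniformly in $x_0$ and $T$.
Hence there is also a solution in $(x_0,0)+\C_{2T}$.
These cones, together with $\C_{9T}$, cover $\R^n\times[0,T)$.
The solutions agree on the intersections by Lemma \ref{lem_uni}.
Therefore $T(\e)\ge T$.
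\end{proof}

\section{Upper bound of the lifespan}

Throughout this section the assumptions of Theorem \ref{thm_ub} hold, $h=1$, and constants may depend on the data.
If $u$ is a solution on $[0,T)$, then for every $\Psi\in C^2_0(\R^n\times[0,T))$,
\begin{equation}\label{weak}
\e\int u_1(x)\Psi(x,0)dx+\iint|u|^p\Psi\,dxdt=\iint u\,(\dt^2-\Delta)\Psi\,dxdt .
\end{equation}

\subsection{The test function}

In this subsection $\ka=\ka_1\le\ka_0$.
We put $\ga:=2m-\ka=m-1/p\in(0,m)$.

\begin{lem}\label{lem_test}
There exist a smooth real free wave $W$ and $c_2\in(0,1)$ such that
\[
|W|\lesssim\tau_+^{-\ga},\qquad |\na_{x,t}W|\lesssim\tau_+^{-m}\tau_-^{-1/p'}.
\]
Moreover, $W\gtrsim\tau_+^{-\ga}$ both on $\{t=0\}$ and on $\{t\ge0\}\setminus\Sigma$, where
\[
\Sigma:=\{(x,t):t\ge0,\ t+|x|\le1/c_2\}\cup\{(x,t):0\le t\le(1-c_2)|x|\}.
\]
\end{lem}

\begin{proof}
For $\eta>0$ put
\begin{align*}
Q(x,t,\eta)&:=\int_{\R^n}|\xi|^{\ga-n}e^{-\eta|\xi|+it|\xi|-ix\cdot\xi}d\xi\\
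&=\Gamma(\ga)\int_{S^{n-1}}\big(\eta-i(t-x\cdot\om)\big)^{-\ga}dS_\om .
\end{align*}
This is a free wave in $(x,t)$, and it is homogeneous of degree $-\ga$ in $(x,t,\eta)$.
Insert the factor $\varphi(|\xi|/\la)$ into the first integral.
By the standard stationary phase estimate, the resulting piece is
\[
O\Big(\la^\ga\,\big(1+\la(\eta+|t|+|x|)\big)^{-m}\big(1+\la(\eta+||t|-|x||)\big)^{-2}\Big),
\]
and a derivative in $(x,t)$ costs a factor $\la$.
We sum over $\la$, using $0<\ga<m<\ga+1$.
This shows that $Q(\cdot,\cdot,1)$ obeys the upper bounds claimed for $W$.
It also shows that $Q$ extends continuously to $\{\eta\ge0\}\setminus\{0\}$.

Now $Q(x,0,0)$ is a positive multiple of $|x|^{-\ga}$, and $Q(x,0,\eta)$ is its Poisson integral.
So $Q>0$ on $\{t=0\}$.
By the second formula for $Q$, the number $e^{-i\pi\ga/2}Q(x,t,0)$ is real and $\gtrsim t^{-\ga}$ for $t\ge|x|$.
Consider
\[
\tilde Q:={\rm Re}\,\big((1+e^{-i\pi\ga/2})Q\big).
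\]
On both $\{t=0\}$ and $\{\eta=0,\ t\ge|x|\}$ it equals $(1+\cos(\pi\ga/2))|Q|$.

The factor $1+\cos(\pi\ga/2)$ is positive.
Indeed, $\ga$ can be an integer only if $p=2$.
In that case $p\le p_0(n)$ forces $n\le4$, and so $\ga\le1$.
By continuity and homogeneity, $\tilde Q\gtrsim(\eta+|t|+|x|)^{-\ga}$ in a conic neighborhood of the two sets.
Hence $W=\tilde Q(\cdot,\cdot,1)$ has the required properties if $c_2$ is small.
\end{proof}

\begin{lem}\label{lem_ext}
Let $u$ be a solution on $[0,T)$, and let $V\ge1$.
If $\e V^{\ka_0-\ka}$ is small enough, then
\[
\iint_{\Sigma\cap\{V\le\tau_+<2V,\ t<T\}}|u|^p\tau_+^{-\ga}dxdt\lesssim\e^pV^d .
\]
\end{lem}

\begin{proof}
On the domain of integration we have $\tau_-\sim V$.
The backward cones from its points meet $\{t=0\}$ in a region where $\LR{x}\sim V$.
We cut off the data outside a slightly larger region of the same kind.
The new data, including the factor $\e$, have norm $O(\e V^{-\ka/2})$ in $Y(\ka/2)$.

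We apply Proposition \ref{prop_cone} with $\ka/2$ in place of $\ka$, and with $R=2V$.
Its hypothesis holds because $\e V^{-\ka/2}V^{\ka_0-\ka/2}$ is small.
By Lemma \ref{lem_uni}, the resulting solution equals $u$ on the domain of integration.
Its $L^s$ means over the blocks with $U\sim V$ are $O(\e V^{-\ka})$.
Since $n+1-p\ka-\ga=d$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ub}}

\begin{proof}[Proof of Theorem \ref{thm_ub}]
Let $j\ge1$ be an integer such that $R:=2^j<T(\e)$.
Put
\[
\chi_j:=\chi(|(x,t)|/R)^{2p'},\qquad D_j:=\{t\ge0,\ R/2\le|(x,t)|<R\}.
\]
For $k=1,2$, the derivatives of $\chi_j$ of order $k$ are $O(R^{-k}\chi_j^{1/p})$, and in $t\ge0$ they vanish outside $D_j$.
We take $\Psi=\chi_j$ in \eqref{weak} and use Young's inequality.
Since $n+1-2p'=2m-\ka_0$, we get
\begin{equation}\label{univ}
\e R^{2m-\ka}+\iint|u|^p\chi_j\,dxdt\lesssim R^{2m-\ka_0}.
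\end{equation}
In particular $\e R^{\ka_0-\ka}\lesssim1$.
This proves the theorem in the first case of \eqref{Theta}.

From now on let $\ka=\ka_1$, and put
\[
y_j:=\iint_{D_j}|u|^p\tau_+^{-\ga}\chi_j\,dxdt,\qquad S_j:=\e j+\sum_{i=1}^jy_i .
\]
We claim that, if $\e R^{\ka_0-\ka}$ is small enough, then
\begin{equation}\label{main}
S_j\lesssim R^{-d/p}j^{1/p'}y_j^{1/p}.
\end{equation}
To prove this, take $\Psi=W\chi_j$ in \eqref{weak}.
Since $\ka+1+\ga=n$, Lemma \ref{lem_test} shows that the first term is $\gtrsim\e j$.
By Lemmas \ref{lem_test} and \ref{lem_ext}, the second term is at least
\[
c\sum_{i=1}^jy_i-C\sum_{1\le V\lesssim R}\e^pV^d\ \ge\ c\sum_{i=1}^jy_i-C'\e j\,(\e R^{\ka_0-\ka})^{p-1}.
\]
So the left side of \eqref{weak} is $\gtrsim S_j$.
On the other hand, $W$ is a free wave, and hence
\[
|(\dt^2-\Delta)(W\chi_j)|\lesssim R^{-m-1}\tau_-^{-1/p'}\chi_j^{1/p}{\bf 1}_{D_j}\qquad(t\ge0).
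\]
By H\"older's inequality, the right side of \eqref{weak} is
\[
\lesssim R^{-m-1}(R^\ga y_j)^{1/p}(R^nj)^{1/p'}=R^{-d/p}j^{1/p'}y_j^{1/p}.
\]
This proves \eqref{main}.

\medskip\noindent
{\bf Case 1.} $\ka=\ka_1<\ka_0$.
From \eqref{main} we get $y_j\gtrsim\e^pR^dj$, while \eqref{univ} gives $y_j\lesssim R^{\ka-\ka_0}$.
Therefore
\begin{equation}\label{case1}
\e R^{\ka_0-\ka}j^{1/p}\lesssim1 .
\end{equation}
Suppose that $T(\e)>\Theta_C(\e)$, and choose $j$ with $\Theta_C(\e)/2<2^j\le\Theta_C(\e)$.
For fixed $C$ and small $\e$, the quantity $\e R^{\ka_0-\ka}$ is small and $j\gtrsim|\log\e|$.
The left side of \eqref{case1} is then $\gtrsim C^{\ka_0-\ka}$.
This is a contradiction if $C$ is large.

\medskip\noindent
{\bf Case 2.} $\ka=\ka_1=\ka_0$.
Now $d=0$, and for small $\e$ the estimate \eqref{main} holds whenever $2^j<T(\e)$.
For $j\ge2$ it gives $S_j-S_{j-1}\ge y_j\gtrsim j^{1-p}S_j^p$.
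By convexity,
\[
S_{j-1}^{1-p}-S_j^{1-p}\ge(p-1)S_j^{-p}(S_j-S_{j-1})\gtrsim j^{1-p}.
\]
Let $J\ge1$ be an integer with $2^{2J}<T(\e)$, and sum over $J<j\le2J$.
Since $S_J\ge\e J$, we obtain $(\e J)^{1-p}\gtrsim J^{2-p}$, that is, $J\lesssim\e^{-(p-1)}$.
Hence $T(\e)\le\exp(C\e^{-(p-1)})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As86} F. Asakura, Existence of a global solution to a semi-linear wave equation with slowly decreasing initial data in three space dimensions, Comm. Partial Differential Equations {\bf 11} (1986).

\bibitem{DGK01} P. D'Ancona, V. Georgiev and H. Kubo, Weighted decay estimates for the wave equation, J. Differential Equations {\bf 177} (2001).

\bibitem{GLS97} V. Georgiev, H. Lindblad and C. D. Sogge, Weighted Strichartz estimates and global existence for semilinear wave equations, Amer. J. Math. {\bf 119} (1997).

\bibitem{Hi98} K. Hidano, Nonlinear small data scattering for the wave equation in $\R^{4+1}$, J. Math. Soc. Japan {\bf 50} (1998).

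\bibitem{Hi02} K. Hidano, Scattering and self-similar solutions for the nonlinear wave equation, Differential Integral Equations {\bf 15} (2002).

\bibitem{HM08} D. M. Hofman and J. Maldacena, Conformal collider physics: energy and charge correlations, J. High Energy Phys. 05 (2008), 012.

\bibitem{ISW19} M. Ikeda, M. Sobajima and K. Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems, J. Differential Equations {\bf 267} (2019).

\bibitem{J79} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. {\bf 28} (1979).

\bibitem{KNO07} J. Kato, M. Nakamura and T. Ozawa, A generalization of the weighted Strichartz estimates for wave equations and an application to self-similar solutions, Comm. Pure Appl. Math. {\bf 60} (2007).

\bibitem{KO03} J. Kato and T. Ozawa, Weighted Strichartz estimates and existence of self-similar solutions for semilinear wave equations, Indiana Univ. Math. J. {\bf 52} (2003).

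\bibitem{KO04} J. Kato and T. Ozawa, Weighted Strichartz estimates for the wave equation in even space dimensions, Math. Z. {\bf 247} (2004).

\bibitem{K96} H. Kubo, On the critical decay and power for semilinear wave equations in odd space dimensions, Discrete Contin. Dynam. Systems {\bf 2} (1996).

\bibitem{KK95} H. Kubo and K. Kubota, Asymptotic behaviors of radially symmetric solutions of $\Box u=|u|^p$ for super critical values $p$ in odd space dimensions, Hokkaido Math. J. {\bf 24} (1995).

\bibitem{KK98} H. Kubo and K. Kubota, Asymptotic behaviors of radially symmetric solutions of $\Box u=|u|^p$ for super critical values $p$ in even space dimensions, Japan. J. Math. {\bf 24} (1998).

\bibitem{KO05} H. Kubo and M. Ohta, On the global behavior of classical solutions to coupled systems of semilinear wave equations, Oper. Theory Adv. Appl. {\bf 159}, Birkh\"auser, 2005.

\bibitem{Ku93} K. Kubota, Existence of a global solution to a semi-linear wave equation with initial data of non-compact support in low space dimensions, Hokkaido Math. J. {\bf 22} (1993).

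\bibitem{MP01} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. {\bf 234} (2001).

\bibitem{Pe88} H. Pecher, Scattering for semilinear wave equations with small data in three space dimensions, Math. Z. {\bf 198} (1988).

\bibitem{Pe00} H. Pecher, Sharp existence results for self-similar solutions of semilinear wave equations, NoDEA Nonlinear Differential Equations Appl. {\bf 7} (2000).

\bibitem{Pl00} F. Planchon, Self-similar solutions and semi-linear wave equations in Besov spaces, J. Math. Pures Appl. {\bf 79} (2000).

\bibitem{Sc85} J. Schaeffer, The equation $u_{tt}-\Delta u=|u|^p$ for the critical value of $p$, Proc. Roy. Soc. Edinburgh Sect. A {\bf 101} (1985).

\bibitem{Si84} T. C. Sideris, Nonexistence of global solutions to semilinear wave equations in high dimensions, J. Differential Equations {\bf 52} (1984).

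\bibitem{St81} W. A. Strauss, Nonlinear scattering theory at low energy, J. Funct. Anal. {\bf 41} (1981).

\bibitem{Str77} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, Duke Math. J. {\bf 44} (1977).

\bibitem{Ta95} H. Takamura, Blow-up for semilinear wave equations with slowly decaying data in high dimensions, Differential Integral Equations {\bf 8} (1995).

\bibitem{TW20} T. Tanaka and K. Wakasa, On the critical decay for the wave equation with a cubic convolution in 3D, arXiv:2009.14704.

\bibitem{Tat01} D. Tataru, Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation, Trans. Amer. Math. Soc. {\bf 353} (2001).

\bibitem{Ts94} K. Tsutaya, Global existence and the life span of solutions of semilinear wave equations with data of noncompact support in three space dimensions, Funkcial. Ekvac. {\bf 37} (1994).

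\bibitem{YZ06} B. T. Yordanov and Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. {\bf 231} (2006).

\bibitem{Z07} Y. Zhou, Blow up of solutions to semilinear wave equations with critical exponent in high dimensions, Chin. Ann. Math. Ser. B {\bf 28} (2007).

\bibitem{ZH14} Y. Zhou and W. Han, Life-span of solutions to critical semilinear wave equations, Comm. Partial Differential Equations {\bf 39} (2014).

\end{thebibliography}

\end{document}
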